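\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\cP{{\mathcal{P}}}
\def\bC{{\mathbb{C}}}
\def\bN{{\mathbb{N}}}
\def\bS{{\mathbb{S}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Nonexpansive mappings of quantum pure states beyond complete orthogonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mori and \v Semrl determined the nonexpansive maps on the rank one projections of a Hilbert space that carry some complete orthogonal system onto another one. We assume only that the closed convex hull of the image contains a scalar operator. In dimension at least three, such a map is induced by a linear isometry, by a conjugate-linear isometry, or by a norm-preserving nonexpansive map $M$ satisfying $M(\lambda x)=|\lambda|Mx$. We also prove that a nonexpansive map is an isometry as soon as it preserves orthogonality at two distinct nonorthogonal states, or its image comes closer than $1/\sqrt3$ to every point of a single projective line. Examples show that the constant $1/\sqrt3$ is sharp and that the convex hull condition cannot be replaced by an approximate one.
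\end{abstract}

\section{Introduction and statement of main results}

Let $H$ and $K$ be complex Hilbert spaces of dimension at least two, not necessarily separable. We write $\bS(H)$ for the unit sphere of $H$, $\cP(H)$ for the set of rank one projections, or pure states, and $P_x$ for the projection onto $\bC x$. The operator norm is tied to the transition probability $\tr(PQ)$ by the formula $\|P-Q\|^2=1-\tr(PQ)$. Hence a map $\phi\colon\cP(H)\to\cP(K)$ is \emph{nonexpansive}, meaning that $\|\phi(P)-\phi(Q)\|\le\|P-Q\|$ for all $P,Q$, exactly when
\[
\tr(\phi(P)\phi(Q))\ge\tr(PQ),\qquad P,Q\in\cP(H).
\]
We say that $\phi$ is \emph{induced} by a norm-preserving map $T\colon H\to K$ if $\phi(P_x)=P_{Tx}$ for all $x\ne0$. By the nonbijective form of Wigner's theorem \cite{Bar,Geh}, every isometry $\cP(H)\to\cP(K)$ is induced by a linear or conjugate-linear isometry. The surjective isometries of $\cP(H)$ are called Wigner symmetries.

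There are other natural nonexpansive maps. Given an orthonormal basis $\{x_\alpha\}$ of $H$ and an orthonormal family $\{u_\alpha\}$ in $K$, put
\begin{equation}\label{coord}
Mx=\sum_\alpha|\langle x,x_\alpha\rangle|\,u_\alpha,\qquad x\in H.
\end{equation}
Mori and \v Semrl observed that this formula induces a nonexpansive map. In their terminology, a COSP is a maximal family of mutually orthogonal rank one projections. Their main result can be stated as follows.

\begin{theorem}[{\cite[Theorem 1.5]{MS}}]\label{ms}
Let $\dim H\ge3$. A nonexpansive map $\phi\colon\cP(H)\to\cP(H)$ that carries some COSP bijectively onto a COSP is a Wigner symmetry or is induced by a map \eqref{coord} in which $\{u_\alpha\}$ is an orthonormal basis.
\end{theorem}

They also considered maps whose image merely contains a COSP \cite[Proposition 3.3]{MS}. In infinite dimensions, their description of such a map covers only the subspace spanned by chosen preimages of the COSP, and this subspace can be proper. Related work treats orthogonality preservers \cite{PV,Sem} and isometries of Grassmann spaces \cite{PR}. We know of no later improvement of Theorem \ref{ms}.

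Our aim is to describe $\phi$ on the whole of $\cP(H)$ without assuming that its image contains any orthogonal projections. For this we need a coordinate-free version of \eqref{coord}.

\begin{definition}
A map $M\colon H\to K$ is a \emph{modulus map} if
\[
\|Mx\|=\|x\|,\qquad M(\lambda x)=|\lambda|Mx,\qquad\|Mx-My\|\le\|x-y\|
\]
for all $x,y\in H$ and $\lambda\in\bC$. The maps \eqref{coord} are called \emph{coordinate modulus maps}.
\end{definition}

Expanding the squared norms shows that the modulus maps are precisely the positively homogeneous extensions of the maps $f\colon\bS(H)\to\bS(K)$ that satisfy
\begin{equation}\label{mod}
\re\langle f(x),f(y)\rangle\ge|\langle x,y\rangle|
\end{equation}
for all $x,y$. In particular, each of them induces a nonexpansive map of pure states. Here is our main theorem.

\begin{theorem}\label{main}
Let $\dim H\ge3$ and let $\phi\colon\cP(H)\to\cP(H)$ be nonexpansive. Suppose that the norm-closed convex hull of $\phi(\cP(H))$ contains a scalar multiple of the identity. Then $\phi$ is induced by a linear isometry, a conjugate-linear isometry, or a modulus map. If $\dim H<\infty$, the modulus map can be taken to be a coordinate modulus map.
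\end{theorem}

If $\dim H=n<\infty$, the scalar operator has to be the maximally mixed state $I/n$. We then obtain the conclusion of Theorem \ref{ms} from an arbitrary way of writing $I/n$ as a mixture of states in the image. This hypothesis is also necessary for that conclusion.

If $\dim H=\infty$, the scalar operator has to be $0$. The average of $m$ mutually orthogonal rank one projections has norm $1/m$, so any infinite orthogonal system in the image will do, complete or not. Thus all maps considered in \cite[Proposition 3.3]{MS} are now described on their entire domain. The hypothesis can hold even when no two members of the image are orthogonal (Example \ref{noorth}).

The finite-dimensional case rests on a statement in the spirit of Uhlhorn's theorem \cite{Uhl}. Write $P\perp Q$ when $PQ=0$, and call $P\in\cP(H)$ a \emph{pole} of $\phi$ if
\[
Q\perp P\ \Longrightarrow\ \phi(Q)\perp\phi(P),\qquad Q\in\cP(H).
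\]

\begin{theorem}\label{poles}
Let $\dim H\ge3$ and let $\phi\colon\cP(H)\to\cP(K)$ be nonexpansive.
\begin{enumerate}
\item If $\phi$ has two distinct nonorthogonal poles, then it is an isometry.
\item If the ranges of the poles span a dense subspace of $H$, then $\phi$ is an isometry or is induced by a coordinate modulus map.
\end{enumerate}
\end{theorem}

As a consequence, the orthonormal bases behind the hypothesis of Theorem \ref{ms} may be replaced by tight frames, in every dimension.

\begin{corollary}\label{frames}
Let $\dim H\ge3$ and let $\phi\colon\cP(H)\to\cP(K)$ be nonexpansive. Suppose that some family of projections $Q_j\in\cP(H)$ and weights $w_j>0$ satisfies
\[
\sum_jw_jQ_j\ge I_H\qquad\text{and}\qquad\sum_jw_j\phi(Q_j)\le I_K
\]
in the sense of quadratic forms. Then $\phi$ is an isometry or is induced by a coordinate modulus map.
\end{corollary}

Theorem \ref{ms} is the case in which $w_j=1$ and both families are COSPs.

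Mori and \v Semrl used their description to prove that a surjective nonexpansive map of $\cP(H)$ is a Wigner symmetry \cite[Theorem 1.4]{MS}. Our last theorem is a sharp local form of this result. By a \emph{line} in $\cP(K)$ we mean a set $\cP(N)$, where $N\subset K$ is a two-dimensional subspace.

\begin{theorem}\label{near}
Let $\phi\colon\cP(H)\to\cP(K)$ be nonexpansive. Suppose that there is a line $L\subset\cP(K)$ such that for every $R\in L$ some $P\in\cP(H)$ satisfies
\[
\|\phi(P)-R\|<\frac1{\sqrt3}.
\]
Then $\phi$ is an isometry.
\end{theorem}

Whenever $\dim H\ge3$, the statement becomes false if equality is allowed (Example \ref{tetra}). If $K=H$ and the condition holds for every $R\in\cP(H)$, then $\phi$ is a Wigner symmetry, because the image of a nonsurjective isometry is orthogonal to some pure state. We do not claim that $1/\sqrt3$ is optimal under this stronger hypothesis.

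Section 2 contains a topological criterion for being an isometry and a way of lifting $\phi$ to unit vectors. The theorems are derived from these in Section 3, and the examples are collected in Section 4.

\section{Preliminary results}

In this section $\phi\colon\cP(H)\to\cP(K)$ is a nonexpansive map. Note that $\phi(P)\perp\phi(Q)$ implies $P\perp Q$. The unit circle in $\bC$ is denoted by $S^1$.

We use the Fubini--Study metric $d(P,Q)=\arccos\sqrt{\tr(PQ)}$. Since $\|P-Q\|=\sin d(P,Q)$, the map $\phi$ is nonexpansive for $d$ as well. For orthonormal vectors $x,y$ put
\[
\gamma_{x,y}(t)=P_{(\cos t)x+(\sin t)y}.
\]
On $[0,\pi/2]$ this is a shortest path parametrized by arc length. Given a unit vector $x$, every $Q\in\cP(H)$ equals $\gamma_{x,y}(t)$ for some $y$, with $t=d(P_x,Q)$. If $0<t<\pi/2$, then $y$ is unique.

The first lemma is immediate from Bessel's inequality.

\begin{lemma}\label{bessel}
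Let $\{v_j\}$ be orthonormal, let $t_j\ge0$ satisfy $\sum_jt_j^2=1$, and let $b$ be a unit vector. If $|\langle b,v_j\rangle|\ge t_j$ for all $j$, then $b=\sum_j\lambda_jt_jv_j$ with $\lambda_j\in S^1$. If $\re\langle b,v_j\rangle\ge t_j$ for all $j$, then $b=\sum_jt_jv_j$.
\end{lemma}

That maps with little stretching are null-homotopic is a familiar principle; see, for instance, \cite{TTW} for area-decreasing maps between complex projective spaces. The instance that we need has a short direct proof.

\begin{proposition}\label{top}
Suppose that there are a line $L\subset\cP(K)$, a finite-dimensional subspace $H_0\subset H$, and a continuous map $\psi\colon L\to\cP(H_0)$ such that
\[
\phi(\psi(R))\not\perp R,\qquad R\in L.
\]
Then $\phi$ is an isometry. In particular, $\phi$ is an isometry if it maps some line bijectively onto a line.
\end{proposition}

\begin{proof}
We first show that $\phi$ preserves orthogonality. Suppose that $P\perp Q$ but $\phi(P)\not\perp\phi(Q)$, and let $L_0$ be the line through $P$ and $Q$. The only point of $L_0$ orthogonal to $P$ is $Q$. Since $\phi$ is nonexpansive, $\phi(L_0)$ therefore lies in
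\[
O=\{R\in\cP(K):R\not\perp\phi(P)\}.
\]
If $\phi(P)=P_u$, then $v\mapsto P_{u+v}$ is a homeomorphism of $u^\perp$ onto $O$. So $O$ is contractible.

Enlarge $H_0$ so that $L_0\subset\cP(H_0)$. Then $L_0$ is the $2$-skeleton of a standard cell decomposition of the complex projective space $\cP(H_0)$. As $L$ is a $2$-sphere, cellular approximation shows that $\psi$ is homotopic to a map into $L_0$. Hence $\phi\circ\psi$ is null-homotopic.

The map $\bS(K)\to\cP(K)$, $v\mapsto P_v$, is a locally trivial circle bundle. By homotopy lifting, there is a continuous $h\colon L\to\bS(K)$ with $\phi(\psi(R))=P_{h(R)}$. Our hypothesis says that $Rh(R)\ne0$. Thus $R\mapsto Rh(R)/\|Rh(R)\|$ is a continuous section of the Hopf fibration $S^3\to L$. This is impossible, since $\pi_2(S^3)=0$ and $\pi_2(L)\ne0$. So $\phi$ preserves orthogonality.

Now let $P,Q$ be arbitrary, and choose $P'\perp P$ with $d(P,Q)+d(Q,P')=\pi/2$. Then
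\[
\frac\pi2\le d(\phi(P),\phi(Q))+d(\phi(Q),\phi(P'))\le d(P,Q)+d(Q,P')=\frac\pi2,
\]
which forces $d(\phi(P),\phi(Q))=d(P,Q)$.

For the last assertion, take for $\psi$ the inverse of the given bijection. It is continuous by compactness.
\end{proof}

Next we lift a part of $\phi$ to unit vectors. Formula \eqref{lift} below is essentially contained in \cite[Lemma 2.3 and Proposition 2.8]{MS}. Inequality \eqref{real} allows us to compare different lines.

\begin{lemma}\label{liftlemma}
Fix unit vectors $x,u$ with $\phi(P_x)=P_u$, and let
\[
D=\{y\in\bS(H):\phi(P_y)\perp P_u\}\subset x^\perp.
\]
There is a unique map $F\colon D\to\bS(K)\cap u^\perp$ such that
\begin{equation}\label{lift}
\phi(\gamma_{x,y}(t))=\gamma_{u,F(y)}(t),\qquad y\in D,\quad0\le t\le\pi/2.
\end{equation}
In particular, $\phi(P_y)=P_{F(y)}$. Moreover,
\begin{equation}\label{real}
\re\langle F(y),F(y')\rangle\ge\re\langle y,y'\rangle,\qquad y,y'\in D.
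\end{equation}
\end{lemma}

\begin{proof}
Let $y\in D$ and $\phi(P_y)=P_v$ with $\|v\|=1$. For $0<t<\pi/2$, a unit vector $b$ in the range of $\phi(\gamma_{x,y}(t))$ satisfies $|\langle b,u\rangle|\ge\cos t$ and $|\langle b,v\rangle|\ge\sin t$. By Lemma \ref{bessel}, $\phi(\gamma_{x,y}(t))=\gamma_{u,\lambda_tv}(t)$ for a unique $\lambda_t\in S^1$. Comparing two parameters $s,t$, we get
\[
|\cos s\cos t+\lambda_s\overline{\lambda_t}\sin s\sin t|\ge\cos s\cos t+\sin s\sin t,
\]
so $\lambda_s=\lambda_t$. Thus $F(y)=\lambda_tv$ is the unique vector satisfying \eqref{lift}.

Put $c=\langle y,y'\rangle$ and $c'=\langle F(y),F(y')\rangle$. Nonexpansiveness for the pair $\gamma_{x,y}(t)$, $\gamma_{x,y'}(t)$ gives $|1+c'\tan^2t|\ge|1+c\tan^2t|$, that is,
\[
2\re c'+|c'|^2\tan^2t\ge2\re c+|c|^2\tan^2t.
\]
Letting $t\to0$ proves \eqref{real}.
\end{proof}

We call $F$ the \emph{lift at $(x,u)$}. Its domain $D$ is invariant under multiplication by $S^1$. For $y\in D$ we can therefore define $g_y\colon S^1\to S^1$ by $F(zy)=g_y(z)F(y)$. Then $g_y(1)=1$, and \eqref{real} gives
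\begin{equation}\label{circle}
\re\bigl(g_y(z)\overline{g_y(w)}\bigr)\ge\re(z\overline w),\qquad z,w\in S^1.
\end{equation}
In other words, $g_y$ is nonexpansive.

\begin{lemma}\label{odd}
If some $y\in D$ satisfies $g_y(-z)=-g_y(z)$ for all $z\in S^1$, then $\phi$ is an isometry.
\end{lemma}

\begin{proof}
Replacing $w$ by $-w$ in \eqref{circle} shows that equality holds there. So $g_y$ is an isometry of the circle, and hence a bijection. By \eqref{lift}, $\phi$ maps the line through $P_x$ and $P_y$ bijectively onto the line through $P_u$ and $P_{F(y)}$. Now apply Proposition \ref{top}.
\end{proof}

The idea of producing a character of $S^1$ from three orthogonal states, used in the next proof, is taken from \cite[Proposition 3.1]{MS}.

\begin{lemma}\label{three}
Suppose that $\phi$ is not an isometry. If $y,y'\in D$ and $\phi(P_y)\perp\phi(P_{y'})$, then $F(zy)=F(y)$ for all $z\in S^1$.
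\end{lemma}

\begin{proof}
Both $\{x,y,y'\}$ and $\{u,F(y),F(y')\}$ are orthonormal. For $z,w\in S^1$ let $a=(zy+wy')/\sqrt2$. The transition probabilities from $\phi(P_a)$ to $P_{F(y)}$ and to $P_{F(y')}$ are at least $1/2$. By Lemma \ref{bessel}, the range of $\phi(P_a)$ lies in the span of $F(y)$ and $F(y')$, so $a\in D$. By \eqref{real}, both $\re\langle F(a),F(zy)\rangle$ and $\re\langle F(a),F(wy')\rangle$ are at least $1/\sqrt2$. Lemma \ref{bessel} now yields
\[
F(a)=\frac{g_y(z)F(y)+g_{y'}(w)F(y')}{\sqrt2}.
\]
The parameter pairs $(zw,w)$ and $(z,1)$ give the same projection $P_a$, hence the same $P_{F(a)}$. Therefore $g_y(zw)=g_y(z)g_{y'}(w)$. Taking $z=1$ shows that $g_{y'}=g_y$. So $g_y$ is a continuous character, $g_y(z)=z^k$, and $|k|\le1$ by \eqref{circle}. Lemma \ref{odd} excludes $k=\pm1$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{poles}]
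(1) Write the two poles as $P_a$ and $\gamma_{a,b}(\theta)$, where $a,b$ are orthonormal and $0<\theta<\pi/2$. For real $t$ put $y_t=(\cos t)a+(\sin t)b$. Since $P_a$ is a pole, Lemma \ref{liftlemma} provides orthonormal $a',b'\in K$ such that the vectors $v_t=(\cos t)a'+(\sin t)b'$ satisfy
\begin{equation}\label{loop}
\phi(P_{y_t})=P_{v_t}
\end{equation}
for $0\le t\le\pi/2$.

We claim that \eqref{loop} holds for every real $t$. Let $G$ be the lift at $(y_\theta,v_\theta)$. Its domain contains $y_{\theta\pm\pi/2}$, because $P_{y_\theta}$ is a pole. We have
\[
y_{\theta\pm s}=(\cos s)y_\theta+(\sin s)y_{\theta\pm\pi/2},
\]
and the same identity holds for the vectors $v_t$. Comparing \eqref{lift} with \eqref{loop} for a small $s>0$ gives $G(y_{\theta\pm\pi/2})=v_{\theta\pm\pi/2}$. Then \eqref{lift} yields \eqref{loop} for $|t-\theta|\le\pi/2$. Both sides of \eqref{loop} have period $\pi$, so the claim follows.

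As $\dim H\ge3$, there is a unit vector $x$ orthogonal to $a$ and $b$. Write $\phi(P_x)=P_u$ with $\|u\|=1$, and let $F\colon D\to\bS(K)$ be the lift at $(x,u)$. Since $P_{y_0}$ and $P_{y_\theta}$ are poles, $u$ is orthogonal to $v_0$ and $v_\theta$, hence to every $v_t$. By \eqref{loop}, all vectors $zy_t$ with $z\in S^1$ belong to $D$, and
\[
F(zy_t)=c(z,t)v_t\qquad\text{for some }c(z,t)\in S^1.
\]
Inequality \eqref{real} gives
\[
\re\bigl(c(z,s)\overline{c(z,t)}\bigr)\cos(s-t)\ge\cos(s-t).
\]
Thus $c(z,s)=c(z,t)$ whenever $|s-t|<\pi/2$, and $c(z,t)$ does not depend on $t$. But $y_\pi=-y_0$ and $v_\pi=-v_0$, so $F(-zy_0)=-F(zy_0)$ for all $z\in S^1$. By Lemma \ref{odd}, $\phi$ is an isometry.

(2) Suppose that $\phi$ is not an isometry. By (1), its poles are the projections $P_{x_\alpha}$ for some orthonormal basis $\{x_\alpha\}$ of $H$. Their images are mutually orthogonal. Fix an index $\alpha_0$ and a unit vector $u_{\alpha_0}$ in the range of $\phi(P_{x_{\alpha_0}})$. Let $F$ be the lift at $(x_{\alpha_0},u_{\alpha_0})$. Its domain $D$ consists of all unit vectors orthogonal to $x_{\alpha_0}$. Put $u_\alpha=F(x_\alpha)$ for $\alpha\ne\alpha_0$, and define $M$ by \eqref{coord}.

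There are at least two indices different from $\alpha_0$. Hence Lemma \ref{three} gives $F(zx_\alpha)=u_\alpha$ for all $\alpha\ne\alpha_0$ and $z\in S^1$. Maximizing over $z$ in \eqref{real}, we obtain
\[
\re\langle F(y),u_\alpha\rangle\ge|\langle y,x_\alpha\rangle|,\qquad y\in D,\quad\alpha\ne\alpha_0.
\]
By Lemma \ref{bessel}, $F(y)=My$. Every pure state has the form $\gamma_{x_{\alpha_0},y}(t)$ with $y\in D$ and $0\le t\le\pi/2$. So \eqref{lift} says that $M$ induces $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frames}]
For every $P\in\cP(H)$,
\[
1\le\sum_jw_j\tr(Q_jP)\le\sum_jw_j\tr(\phi(Q_j)\phi(P))\le1.
\]
The middle inequality holds term by term, so it is an equality in each term. Consequently every $Q_j$ is a pole. The first inequality shows that no $P$ is orthogonal to all the $Q_j$. Thus Theorem \ref{poles}(2) applies.
\end{proof}

In the infinite-dimensional case of Theorem \ref{main} there may be no poles, and the domain of every lift may be empty. We create the missing orthogonality by passing to an ultrapower.

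\begin{proposition}\label{weak}
Let $\phi\colon\cP(H)\to\cP(K)$ be nonexpansive but not an isometry. Suppose that its image contains projections $P_{u_n}$, $n\in\bN$, where the unit vectors $u_n$ tend weakly to $0$. Then $\phi$ is induced by a modulus map, which is unique up to a constant factor in $S^1$.
\end{proposition}

\begin{proof}
Fix a free ultrafilter $\omega$ on $\bN$. The ultrapower $H_\omega$ is the Hilbert space of bounded sequences in $H$, with inner product $\lim_\omega\langle a_n,a'_n\rangle$, modulo the sequences of norm zero. We denote the class of $(a_n)$ by $[a_n]$ and identify $H$ with the classes of constant sequences. Define $K_\omega$ in the same way.

Each unit vector of $H_\omega$ can be written as $[a_n]$ with $a_n\in\bS(H)$. Choose $b_n\in\bS(K)$ with $\phi(P_{a_n})=P_{b_n}$, and put $\phi_\omega(P_{[a_n]})=P_{[b_n]}$. For any other such pair of sequences $(a'_n)$, $(b'_n)$ we have
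\[
|\langle[b_n],[b'_n]\rangle|\ge|\langle[a_n],[a'_n]\rangle|.
\]
This shows both that $\phi_\omega\colon\cP(H_\omega)\to\cP(K_\omega)$ is well defined and that it is nonexpansive. It extends $\phi$, so it is not an isometry.

Choose $x_n\in\bS(H)$ with $\phi(P_{x_n})=P_{u_n}$, and integers $m(n)>n$ with $|\langle u_{m(n)},u_n\rangle|<1/n$. Set
\[
x=[x_n],\qquad u=[u_n],\qquad x'=[x_{m(n)}],\qquad u'=[u_{m(n)}].
\]
Then $\phi_\omega(P_x)=P_u$, $\phi_\omega(P_{x'})=P_{u'}$, and $u\perp u'$. By weak convergence, $u$ and $u'$ are orthogonal to $K$.

Let $F$ be the lift of $\phi_\omega$ at $(x,u)$. Its domain contains $x'$ and all of $\bS(H)$. For $y\in\bS(H)$, the vector $F(y)$ spans the range of $\phi(P_y)$, so it lies in $K$. Lemma \ref{three}, applied to $\phi_\omega$ with $y'=x'$, gives $F(zy)=F(y)$ for all $z\in S^1$. Hence, by \eqref{real},
\[
\re\langle F(y_1),F(y_2)\rangle\ge\max_{z\in S^1}\re\langle zy_1,y_2\rangle=|\langle y_1,y_2\rangle|,\qquad y_1,y_2\in\bS(H).
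\]
This is \eqref{mod}. The positively homogeneous extension of $F|_{\bS(H)}$ is therefore a modulus map inducing $\phi$.

Let $M$ be any modulus map inducing $\phi$. Then $M_\omega[a_n]=[Ma_n]$ defines a modulus map inducing $\phi_\omega$. After multiplying $M$ by a constant in $S^1$, we may assume that $M_\omega x=u$. For $y\in\bS(H)$, inequality \eqref{mod} and Lemma \ref{bessel} give $M_\omega(x+y)=u+My$. Comparison with \eqref{lift} at $t=\pi/4$ shows that $My=F(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Wigner's theorem, we may assume that $\phi$ is not an isometry.

Let $\dim H=n<\infty$. The image of $\phi$ is compact, and so is its convex hull. All elements of the hull have trace one. Thus there are finitely many $Q_j\in\cP(H)$ and $w_j>0$ with $\sum_jw_j\phi(Q_j)=I$ and $\sum_jw_j=n$. The operator $A=\sum_jw_jQ_j$ satisfies
\[
\tr(AP)\le\sum_jw_j\tr(\phi(Q_j)\phi(P))=1,\qquad P\in\cP(H).
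\]
So $A\le I$, and $\tr A=n$ forces $A=I$. Corollary \ref{frames} finishes this case.

Let $\dim H=\infty$. The closed convex hull consists of compact operators, so the scalar operator in it is $0$. We choose unit vectors $u_n$ inductively such that $P_{u_n}$ lies in the image of $\phi$ and
\[
\sum_{k<n}|\langle u_n,u_k\rangle|^2<\frac1n.
\]
To find $u_n$, take a convex combination $B$ of projections in the image with $\|B\|<n^{-2}$. Then $\sum_{k<n}\langle Bu_k,u_k\rangle<1/n$, so one of the projections occurring in $B$ has the required property. Now $\langle u_n,v\rangle\to0$ when $v$ is one of the $u_k$, and also when $v$ is orthogonal to all of them. Since $(u_n)$ is bounded, it tends weakly to $0$, and Proposition \ref{weak} applies.
\end{proof}

In the last proof we extend a map over the successive skeleta of a fine triangulation. This device is standard in estimates of the filling radius \cite{Gro,Kat}. The angle $\arccos(1/\sqrt3)=\frac12\arccos(-1/3)$ that arises below also appears in \cite{Kat}.

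\begin{proof}[Proof of Theorem \ref{near}]
Put $\beta=\arcsin(1/\sqrt3)$. The $d$-distance from $R$ to the image of $\phi$ is continuous in $R$ and smaller than $\beta$ on the compact set $L$. So it is smaller than $\beta-\varepsilon$ on $L$ for some $\varepsilon>0$. Take a finite triangulation of the sphere $L$ whose triangles have $d$-diameter less than $\varepsilon$. For each vertex $R_j$ choose $Q_j\in\cP(H)$ with $d(\phi(Q_j),R_j)<\beta-\varepsilon$. Let $H_0$ be the span of the ranges of the $Q_j$.

We construct a continuous map $\psi\colon L\to\cP(H_0)$. Send $R_j$ to $Q_j$, and send each edge $R_iR_j$ to a shortest path from $Q_i$ to $Q_j$ in $\cP(H_0)$. Now fix a triangle $\Delta$ with vertices $R_i,R_j,R_k$. Regard $A=Q_i+Q_j+Q_k$ as an operator on $H_0$, and put
\[
W=\{Q\in\cP(H_0):\tr(AQ)\ge1\}.
\]
A point $Q$ on the path from $Q_i$ to $Q_j$ satisfies $d(Q,Q_i)+d(Q,Q_j)\le\pi/2$. Hence $\tr(QQ_i)+\tr(QQ_j)\ge1$. The other two edges behave in the same way, so $\psi(\partial\Delta)\subset W$.

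We claim that $W$ is simply connected. Let $E$ be the spectral projection of $A$ for $[1,\infty)$. It is nonzero because $A\ge Q_i$. For $y\ne0$, the condition $P_y\in W$ means that $\langle(A-I)y,y\rangle\ge0$. This quadratic form is nonnegative on $EH_0$ and negative definite on $(I-E)H_0$, and $E$ commutes with $A$. Thus $P_y\in W$ implies that $Ey\ne0$ and
\[
P_{Ey+s(I-E)y}\in W,\qquad0\le s\le1.
\]
This gives a deformation retraction of $W$ onto $\cP(EH_0)$, which is a point or a complex projective space. The claim follows.

We can therefore extend $\psi$ continuously over $\Delta$ with values in $W$. Do this for every triangle. If $R\in\Delta$, then $\tr(Q_l\psi(R))\ge1/3$ for some $l\in\{i,j,k\}$. Equivalently, $d(\psi(R),Q_l)\le\pi/2-\beta$. Consequently,
\[
\begin{split}
d(\phi(\psi(R)),R)&\le d(\psi(R),Q_l)+d(\phi(Q_l),R_l)+d(R_l,R)\\
&<\Bigl(\frac\pi2-\beta\Bigr)+(\beta-\varepsilon)+\varepsilon=\frac\pi2.
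\end{split}
\]
So $\phi(\psi(R))\not\perp R$ for all $R\in L$, and $\phi$ is an isometry by Proposition \ref{top}.
\end{proof}

\section{Optimality of results}

We begin with the constant in Theorem \ref{near}.

\begin{example}\label{tetra}
Let $\dim H\ge3$ and let $L\subset\cP(K)$ be a line. There is a nonexpansive map $\phi\colon\cP(H)\to L$, not an isometry, such that every $R\in L$ satisfies $\|\phi(P)-R\|\le1/\sqrt3$ for some $P$.
\end{example}

\begin{proof}
Let $e_1,e_2$ be an orthonormal basis of the subspace defining $L$. With $\zeta=e^{2\pi i/3}$, put
\[
v_j=\frac{e_1+\sqrt2\,\zeta^je_2}{\sqrt3},\qquad j=1,2,3.
\]
Then $\re\langle v_j,v_k\rangle=\delta_{jk}$. Take nonzero mutually orthogonal projections $E_1,E_2,E_3$ on $H$ with sum $I$, and set $Mx=\sum_j\|E_jx\|v_j$. We have
\[
\re\langle Mx,My\rangle=\sum_j\|E_jx\|\,\|E_jy\|\ge|\langle x,y\rangle|,
\]
with equality for $x=y$. So $M$ is a modulus map. The induced map $\phi$ is not injective. Its image contains the three projections $P_{v_j}$, and also $P_{e_1}$, because $v_1+v_2+v_3=\sqrt3\,e_1$.

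Let $R=\gamma_{e_1,ze_2}(t)$ with $z\in S^1$ and $0\le t\le\pi/2$. If $\cos^2t\ge2/3$, then $\tr(RP_{e_1})\ge2/3$. Otherwise $\sqrt2\sin t>\cos t$. Choosing $j$ with $\re(z\zeta^{-j})\ge1/2$, we obtain
\[
\tr(RP_{v_j})\ge\frac{\cos^2t+2\sin^2t+\sqrt2\cos t\sin t}{3}\ge\frac23.
\]
In both cases $R$ is within norm distance $1/\sqrt3$ of the image.
\end{proof}

The hypothesis of Theorem \ref{main} covers maps to which neither Theorem \ref{ms} nor \cite[Proposition 3.3]{MS} applies.

\begin{example}\label{noorth}
There is a nonexpansive map of $\cP(\ell^2)$ whose image contains no orthogonal pair but has $0$ in its closed convex hull.
\end{example}

\begin{proof}
For $x=\sum_{k\ge1}\xi_ke_k$ put
\[
Mx=\Bigl(\sum_{k\ge1}\frac{|\xi_k|^2}{k}\Bigr)^{1/2}e_1+\sum_{k\ge2}\Bigl(1-\frac1k\Bigr)^{1/2}|\xi_k|\,e_k.
\]
This map preserves norms, and it satisfies \eqref{mod} by the Cauchy--Schwarz inequality. Let $\phi$ be the induced map. For nonzero $x,y$ we have $\langle Mx,My\rangle>0$. On the other hand, $\|\phi(P_{e_k})-P_{e_k}\|\to0$, so the averages $m^{-1}\sum_{k\le m}\phi(P_{e_k})$ tend to $0$ in norm.
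\end{proof}

All modulus maps are needed in the infinite-dimensional case of Theorem \ref{main}, in the following sense. If $M\colon H\to H$ is any modulus map, then so is $(x,(\xi_k))\mapsto(Mx,(|\xi_k|))$ on $H\oplus\ell^2$. This extension of $M$ induces a map whose image contains an infinite orthogonal system.

Modulus maps can moreover be prescribed on any set, subject only to \eqref{mod}. The next statement is a variant of known extension theorems under curvature bounds; compare \cite{LS}. We derive it from the Kirszbraun--Valentine theorem \cite{Val}: a nonexpansive map from a subset of a Hilbert space into a Hilbert space has a nonexpansive extension to the whole space.

\begin{proposition}\label{extend}
Let $\emptyset\ne X\subset\bS(H)$ and let $f\colon X\to\bS(K)$ satisfy \eqref{mod} for all $x,y\in X$. Then $f$ extends to a modulus map.
\end{proposition}

\begin{proof}
By Zorn's lemma, it is enough to extend $f$ to one more unit vector $x$ while keeping \eqref{mod}. By \eqref{mod}, the map $\lambda y\mapsto|\lambda|f(y)$, where $\lambda\in\bC$ and $y\in X$, is well defined and nonexpansive. Hence there is $v\in K$ with
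\[
\bigl\|v-|\lambda|f(y)\bigr\|\le\|x-\lambda y\|,\qquad\lambda\in\bC,\quad y\in X.
\]
Taking $\lambda=0$ gives $\|v\|\le1$. Squaring and letting $|\lambda|\to\infty$ along a suitable ray gives $\re\langle v,f(y)\rangle\ge|\langle x,y\rangle|$. If $v\ne0$, put $f(x)=v/\|v\|$. If $v=0$, then $x$ is orthogonal to $X$, and any value already taken by $f$ can serve as $f(x)$.
\end{proof}

We use this to show that, in every dimension, Theorem \ref{main} fails if the convex hull is only required to come within a fixed positive distance of the scalars. The map $\phi_1$ below shows this in finite dimensions, and $\phi_2$, with $m$ large, in infinite dimensions.

\begin{example}\label{fold}
Let $\{x_\alpha\}$ be an orthonormal basis of $H$, let $\varepsilon>0$, and let $m$ be a positive integer with $m<\dim H$. There are nonexpansive maps $\phi_1,\phi_2$ of $\cP(H)$, which are neither isometries nor induced by modulus maps, such that
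\begin{enumerate}
\item $\|\phi_1(P_{x_\alpha})-P_{x_\alpha}\|<\varepsilon$ for all $\alpha$;
\item $\phi_2$ fixes $m$ of the projections $P_{x_\alpha}$.
\end{enumerate}
\end{example}

\begin{proof}
Let $e,x_1,\dots,x_m$ be distinct members of the basis. Choose $0<\delta\le\pi/8$ with $\sin2\delta<\min\{\varepsilon,m^{-1/2}\}$, and put
\[
B=\{P:d(P,P_e)\le2\delta\},\qquad X_0=\{y\in\bS(H):P_y\in B\}.
\]
For $y\in X_0$ and $x_\alpha\ne e$ we have $|\langle y,x_\alpha\rangle|\le\sin2\delta$. Hence each of the following prescriptions satisfies \eqref{mod}:
\begin{enumerate}
\item $f=e$ on $X_0$, and $f(x_\alpha)=(\sin2\delta)e+(\cos2\delta)x_\alpha$ for $x_\alpha\ne e$;
\item $f=m^{-1/2}(x_1+\dots+x_m)$ on $X_0$, and $f(x_j)=x_j$ for $1\le j\le m$.
\end{enumerate}
In either case, let $b$ be the value of $f$ on $X_0$. By Proposition \ref{extend}, $f$ extends to a modulus map. This induces a nonexpansive map $\phi_0$ with the constant value $P_b$ on $B$. We shall alter $\phi_0$ inside $B$.

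For unit vectors $y,y'\perp e$ and $c=\langle y,y'\rangle$, a direct calculation gives
\begin{equation}\label{polar}
\begin{split}
\|\gamma_{e,y}(s)-\gamma_{e,y'}(t)\|^2={}&\sin^2(s-t)+\tfrac12(1-\re c)\sin2s\sin2t\\
&+(1-|c|^2)\sin^2s\sin^2t.
\end{split}
\end{equation}
Let $h(t)=\min\{t,2\delta-t\}$ for $0\le t\le2\delta$. This function is nonexpansive, and $0\le h(t)\le t\le\pi/4$. So none of the three terms in \eqref{polar} increases when $s,t$ are replaced by $h(s),h(t)$. Thus $\sigma(\gamma_{e,y}(t))=\gamma_{e,y}(h(t))$ defines a nonexpansive map on $B$. It is the identity near $P_e$, and it equals $P_e$ at all points at distance $2\delta$ from $P_e$.

Choose a unitary $U$ with $Ue=b$. Put $\phi(P)=U\sigma(P)U^*$ for $P\in B$ and $\phi(P)=\phi_0(P)$ otherwise. A shortest path from a point of $B$ to a point outside $B$ contains a point at distance $2\delta$ from $P_e$, where the two formulas agree. By the triangle inequality, $\phi$ is nonexpansive. It has the required values at the projections $P_{x_\alpha}$, and it is not injective.

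Suppose that a modulus map $M$ induces $\phi$. For vectors $y,y'$ close to $e$ we then have
\[
\re\langle My,My'\rangle\ge|\langle y,y'\rangle|=|\langle My,My'\rangle|,
\]
so $\langle My,My'\rangle$ is real. It follows that $\tr(PQR)=\tr(\phi(P)\phi(Q)\phi(R))$ is real for all $P,Q,R$ close to $P_e$. This is false for $P_e$, $P_{e+\eta x_1}$, $P_{e+i\eta x_1}$ with small $\eta>0$.
\end{proof}

Nonorthogonality cannot be dropped from Theorem \ref{poles}(1), since every $P_{x_\alpha}$ is a pole of the map induced by \eqref{coord}.

Finally, the assumption $\dim H\ge3$ is needed in Theorems \ref{main} and \ref{poles} and in Corollary \ref{frames}. Among the maps of $\cP(\bC^2)$ described in \cite[Proposition 2.7]{MS} is
\[
\gamma_{e_1,ze_2}(t)\mapsto\gamma_{e_1,g(z)e_2}(t),\qquad g(z)=\re z+i\,|\im z|,
\]
where $z\in S^1$ and $0\le t\le\pi/2$. It is nonexpansive by \eqref{polar}, and every projection with real entries is both a fixed point and a pole. It is not injective, so it is not an isometry. It is the identity near $P_{e_1+ie_2}$, so by the last paragraph of the preceding proof it is not induced by a modulus map.

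\end{document}
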